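\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}
\newcommand{\PL}{P\L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Linear Convergence of Projected Gradient\\ for Market Equilibrium Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibria of Fisher markets are solutions of convex programs. Gao and Kroer showed that projected gradient, with a constant stepsize or with linesearch, converges linearly on these programs under linear, quasi-linear and Leontief utilities. We give a self-contained proof whose core fits on one page. The polyhedral error bound behind the result is usually imported from Hoffman's theorem or derived by duality. We observe that it only has to be checked at finitely many vertices, where it is trivial. Quadratic growth then takes one application of Cauchy--Schwarz and comes with a smaller constant. For objectives without a linear term, we recover the published rates exactly. For objectives with a linear term, a market with two buyers shows that the published Hoffman constant must be corrected, and we prove the published rates with that correction.
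\end{abstract}

\section{Introduction}

A market equilibrium divides goods among buyers by means of prices at which every buyer is satisfied and supply meets demand. It is used in fair division, in budget management for ad auctions and in the sharing of computing resources. These markets are large, which favors algorithms with cheap iterations. The main theorem of Gao and Kroer \cite{GK} says that one of the simplest such algorithms, projected gradient, converges linearly. This paper gives a simpler proof of that theorem.

\paragraph{Market equilibrium.}
A Fisher market has $n$ buyers with budgets $B_i>0$ and $m$ divisible items in unit supply. For linear and Leontief utilities, equilibria are described by the Eisenberg--Gale program and its dual \cite{EG,E}. For quasi-linear (QL) utilities, they are described by a variant of Shmyrev's program \cite{Sh,Cole,GK}. We write out the three programs in \S\ref{sec:lin}--\ref{sec:leo}. Their economic meaning plays no role in the proofs.

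\paragraph{First-order methods.}
Once the logarithms are smoothed near zero, each program takes the form
\begin{equation}\label{eq:P}
f^*=\min_{x\in\cX} f(x),\qquad f(x)=h(Ax)+\ip{q}{x}.
\end{equation}
Here $\cX$ is a nonempty polytope, and on $A\cX$ the function $h$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient. We assume that $Ax$ is not constant on $\cX$. This is implicit in \cite{GK}, where the Hoffman constant of $A$ is positive, and it excludes only markets in which every feasible point is optimal. Projected gradient (PG) is the iteration $x^{t+1}=\Pi_\cX(x^t-\gamma_t\nabla f(x^t))$ from some $x^0\in\cX$. It \emph{converges linearly with rate} $\rho<1$ if $f(x^t)-f^*\le\rho^t(f(x^0)-f^*)$ for all $t$.

Linear convergence for \eqref{eq:P} goes back to Luo and Tseng \cite{LT}, and global rates appear in \cite{WL,NNG,KNS}. The proof in \cite{GK} combines Hoffman's error bound \cite{Hof}, a description of the optimal set \cite{WL}, a quadratic growth estimate \cite[Lemma 2.5]{BS}, and the passage from quadratic growth to the Proximal-\PL{} inequality \cite{KNS}. Later work on markets \cite{NGK} and on polyhedral problems \cite{CMY} also goes through Hoffman's bound and the Proximal-\PL{} inequality.

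The shortest route we know skips that inequality by comparing the PG step with a point on the segment to an optimal solution. This device is due to Nesterov \cite{Nes}; see \cite{GP,KR} for its use under quadratic growth. It leaves the real difficulty, the error bound, untouched. That bound is commonly proved by duality \cite{GHR,BT,PVZ}. The closest earlier work, by Gutman and Pe\~na \cite{GP}, proves it for the simplex using facial distances and two linear programming lemmas.

\paragraph{Summary of contributions.}
We prove all the linear convergence theorems of \cite{GK}, with the corrections stated after Corollary~\ref{cor:GK}. We keep the known outline, an error bound followed by Nesterov's comparison, and simplify the rest.
\begin{itemize}
\item The error bound (Lemma~\ref{lem:hof}) is proved in one paragraph by checking vertices. The proof uses no duality, normal cones or facial distances.
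\item Quadratic growth follows from one Cauchy--Schwarz inequality, and the diameter term of \cite{BS,GK} drops out. The description of the optimal set is a by-product rather than a prerequisite.
\item The bounds that justify smoothing come from first-order conditions, without dual programs. A single inequality handles both linear and Leontief utilities.
\end{itemize}
The statement of Lemma~\ref{lem:hof} is classical \cite{Hof,WW}. Splitting by signs to make a norm additive is also the idea behind proximity proofs by conformal decomposition \cite{CGST,ENV}. We have not seen the vertex argument in print, though it may be folklore. The two strong convexity inequalities from which we start are used in \cite{BS,NNG,KNS,GP}. We do not revisit the separate sublinear rate for Proportional Response in \cite{GK}.

All proofs are in the appendix, and the core is \S\ref{app:hof}--\ref{app:main}. They rely on three textbook facts: a polytope is the convex hull of its finitely many vertices, the first-order optimality condition for convex problems, and the descent lemma for Lipschitz gradients.

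\paragraph{Notation.}
Norms without a subscript are Euclidean or spectral. We write $\cX^*$ for the optimal set of \eqref{eq:P} and $L_f\le L\|A\|^2$ for the Lipschitz constant of $\nabla f$ on $\cX$. We fix $x^*\in\cX^*$ and put
\[
M=\begin{bmatrix}A\\ q^\top\end{bmatrix},\qquad C=f(x^0)-f^*,\qquad G=\|\nabla h(Ax^*)\|.
\]
Note that $f(x)$ depends on $x$ only through $Mx$.

\section{Linear convergence of first-order methods}\label{sec:fom}

Polyhedrality enters only through the following lemma.

\begin{lemma}\label{lem:hof}
For every polytope $\cX\subseteq\RR^N$ and matrix $W\in\RR^{k\times N}$ there is a finite $H$ with the following property. For all $x,x'\in\cX$, some $y\in\cX$ satisfies $Wy=Wx'$ and $\|x-y\|\le H\|W(x-x')\|$.
\end{lemma}

The least such $H$ is the relative Hoffman constant $H_\cX(W)$ of \cite{PVZ,GK}. When $q=0$ we have $H_\cX(M)=H_\cX(A)$.

To treat constant stepsizes and linesearch together, call a step \emph{admissible} if
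\begin{equation}\label{eq:SD}
f(x^{t+1})\le f(x^t)+\ip{\nabla f(x^t)}{x^{t+1}-x^t}+\frac{1}{2\gamma_t}\|x^{t+1}-x^t\|^2 .
\end{equation}
By the descent lemma, every step with $\gamma_t\le 1/L_f$ is admissible.

\begin{theorem}\label{thm:main}
We have $\cX^*=\{x\in\cX: Mx=Mx^*\}$, and $\frac\mu2\|Ax-Ax^*\|^2\le f(x)-f^*$ on $\cX$. Let $H\ge H_\cX(M)$ and
\[
\kappa=H^2\Big(C+\frac{2(G^2+1)}{\mu}\Big).
\]
Suppose that all steps of PG are admissible and $\gamma_t\ge\gamma>0$. Then for all $t\ge0$:
\begin{enumerate}
\item[(i)] if $q=0$, then\quad $\displaystyle \frac{\mu}{2H^2}\dist(x^t,\cX^*)^2\le f(x^t)-f^*\le\Big(1-\min\Big\{1,\frac{\gamma\mu}{H^2}\Big\}\Big)^tC$;
\item[(ii)] for every $q$,\quad $\displaystyle \frac1\kappa\dist(x^t,\cX^*)^2\le f(x^t)-f^*\le\Big(1-\frac12\min\Big\{1,\frac{\gamma}{\kappa}\Big\}\Big)^tC$.
\end{enumerate}
\end{theorem}

\paragraph{PG with linesearch.}
The linesearch of \cite{GK} has parameters $\alpha\ge1$, $\beta\in(0,1)$ and $\Gamma>0$. Its first trial stepsize is $\Gamma$ in iteration $0$. In iteration $t\ge1$ it is $\gamma_{t-1}$ if the previous iteration backtracked, and $\min\{\alpha\gamma_{t-1},\Gamma\}$ otherwise. The trial stepsize is multiplied by $\beta$ until the step is admissible.

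\begin{lemma}\label{lem:ls}
Let $\tilde\gamma=\min\{\Gamma,\beta/L_f\}$. The linesearch returns $\gamma_t\ge\tilde\gamma$ and uses at most $1+\log(\Gamma/\tilde\gamma)/\log(1/\beta)$ projections in each iteration.
\end{lemma}

We can now state Theorems 2--4 of \cite{GK} in their original form.

\begin{corollary}\label{cor:GK}
Run PG either with a constant stepsize $\gamma\le1/L_f$, for example $\gamma=1/(L\|A\|^2)$, or with linesearch, in which case put $\gamma=\tilde\gamma$. Let
\[
H=\max\{H_\cX(A),H_\cX(M)\},\qquad
\bar\kappa=H^2\Big(C+2GD_A+\frac{2(G^2+1)}{\mu}\Big),
\]
where $D_A$ is the diameter of $A\cX$. Then PG converges linearly with rate
\[
1-\frac{\mu}{\max\{\mu,\,H_\cX(A)^2/\gamma\}}\quad\text{if }q=0,
\qquad\quad
1-\frac{1}{\max\{1,\,2\bar\kappa/\gamma\}}\quad\text{for every }q.
\]
The second rate remains valid when the term $2GD_A$ is deleted.
\end{corollary}

\paragraph{Remark.}
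The first rate is exactly that of \cite{GK}. The second is printed there with $H=H_\cX(A)$, so the two statements agree whenever $H_\cX(M)\le H_\cX(A)$. In general the printed version is false (Proposition~\ref{prop:ex}). The constant has to account for the row $q^\top$, as it does in the lemma of \cite{BS} on which \cite{GK} relies. Theorem~\ref{thm:main} also restores two squares missing from the distance bounds in \cite{GK}: on $H$ in (i) and on the distance in (ii).

\paragraph{Proximal gradient.}
Gao and Kroer also analyze their linesearch for composite problems \cite[Theorem 10]{GK}. We do not need that result, but the same comparison proves it. Let $F=f+g$ have a finite infimum $F^*$, where $g$ is closed, proper and convex and $\nabla f$ is $L_f$-Lipschitz on the domain of $g$. Define
\[
Q_x^\Lambda(y)=\ip{\nabla f(x)}{y-x}+\tfrac\Lambda2\|y-x\|^2+g(y)-g(x),
\qquad \cD(x,\Lambda)=-2\Lambda\min_y Q_x^\Lambda(y).
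\]
Proximal gradient takes $x^{t+1}$ to be the minimizer of $Q_{x^t}^{1/\gamma_t}$. Lemma~\ref{lem:ls} and its proof apply to it without change.

\begin{theorem}\label{thm:prox}
Let $F(x^0)<\infty$ and $\Lambda\ge\lambda>0$. Suppose that $\frac12\cD(x,\Lambda)\ge\lambda(F(x)-F^*)$ whenever $F(x)\le F(x^0)$. Then proximal gradient with admissible steps $\gamma_t\ge\gamma>0$ converges linearly with rate $1-\lambda/\max\{\Lambda,1/\gamma\}$.
\end{theorem}

\section{Linear utilities}\label{sec:lin}

Buyer $i$ has utility $\ip{v_i}{x_i}$, where the matrix $v\ge0$ has no zero row or column. The Eisenberg--Gale program is
\begin{equation}\label{eq:log}
\min_{x\in\cX}\ -\sum_iB_i\log(Ax)_i,
\end{equation}
with $\cX=\{x\in\RR_+^{n\times m}:\sum_ix_{ij}=1\text{ for all }j\}$ and $(Ax)_i=\ip{v_i}{x_i}$. Thus $\|A\|=\max_i\|v_i\|$.

The gradient is unbounded on $\cX$, so we use the quadratic extrapolation of \cite{GK}. Let $h(z)=\sum_ih_i(z_i)$, where $h_i(z)$ is $-B_i\log z$ or $z\log z$, and let $0<\zl\le\zu$. Let $\tilde h_i$ equal $h_i$ on $[\zl_i,\zu_i]$ and, outside this interval, the second-order Taylor polynomial of $h_i$ at the nearer endpoint. Since $h_i''$ is positive and decreasing, $\tilde h(z)=\sum_i\tilde h_i(z_i)$ meets the assumptions of \eqref{eq:P} with
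\begin{equation}\label{eq:muL}
\mu=\min_ih_i''(\zu_i),\qquad L=\max_ih_i''(\zl_i).
\end{equation}

\begin{lemma}\label{lem:ext}
Suppose that every minimizer $x^*$ of $h(Ax)+\ip qx$ over $\cX$ satisfies $\zl\le Ax^*\le\zu$, and that one exists. Then replacing $h$ by $\tilde h$ changes neither the minimizers nor the minimum.
\end{lemma}

\begin{lemma}\label{lem:log}
Let $\cX$ be any polytope on which $Ax\ge0$, and suppose that $\zu_i:=\max_{x\in\cX}(Ax)_i>0$ for all $i$. Put $\zl_i=B_i\zu_i/\|B\|_1$. Then \eqref{eq:log} has a minimizer, and every minimizer satisfies $\zl\le Ax^*\le\zu$.
\end{lemma}

For linear utilities, $\zu_i=\|v_i\|_1$ and $\zl_i=B_i\|v_i\|_1/\|B\|_1$. Corollary~\ref{cor:GK} with $q=0$ now gives Theorem 5 of \cite{GK}.

\begin{theorem}\label{thm:lin}
Let $\mu=\min_iB_i/\zu_i^2$ and $L=\max_iB_i/\zl_i^2$. The problem $\min_{x\in\cX}\tilde h(Ax)$ has the same solutions as \eqref{eq:log}. On it, PG with stepsize $1/(L\|A\|^2)$ converges linearly with rate $1-\mu/\max\{\mu,LH_\cX(A)^2\|A\|^2\}$.
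\end{theorem}

Here and in the next two sections, Corollary~\ref{cor:GK} covers linesearch as well. By Theorem~\ref{thm:main}, the vector $Ax^t$, which in this section lists the buyers' utilities, converges geometrically to $Ax^*$.

\section{Quasi-linear utilities}\label{sec:ql}

Let $v$ be as in \S\ref{sec:lin}. The variables are the bids $b_{ij}$, one for each pair with $v_{ij}>0$, and the unspent budgets $\delta_i$. With prices $p_j(b)=\sum_ib_{ij}$, the program of \cite{GK} is
\begin{equation}\label{eq:ql}
\min_{(b,\delta)\in\cX}\ \sum_jp_j(b)\log p_j(b)-\sum_{i,j}(1+\log v_{ij})\,b_{ij},
\end{equation}
where $\cX=\{(b,\delta)\ge0:\sum_jb_{ij}+\delta_i=B_i\text{ for all }i\}$. We take $A(b,\delta)=p(b)$ and $h_j(z)=z\log z$, and let $\ip q\cdot$ be the linear part of the objective. The rows of $A$ have disjoint supports and at most $n$ ones each, so $\|A\|^2\le n$.

\begin{lemma}\label{lem:ql}
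At every minimizer of \eqref{eq:ql} and for every $j$,
\[
\zl_j:=\max_i\frac{v_{ij}B_i}{\|v_i\|_1+B_i}\ \le\ p_j(b)\ \le\ \zu_j:=\max_iv_{ij}.
\]
\end{lemma}

Lemma~\ref{lem:ext} and Corollary~\ref{cor:GK} give Theorem 6 of \cite{GK}, with the corrected $H$.

\begin{theorem}\label{thm:ql}
Let $\mu=1/\max_j\zu_j$ and $L=1/\min_j\zl_j$. The extrapolated problem has the same solutions as \eqref{eq:ql}. On it, PG with stepsize $1/(Ln^2)$ converges linearly from any feasible point with rate $1-1/\max\{1,2\bar\kappa Ln^2\}$. The statement also holds with $n$ in place of $n^2$ in both places.
\end{theorem}

The correction cannot be avoided, even for the smallest markets.

\begin{proposition}\label{prop:ex}
If $H$ is replaced by $H_\cX(A)$ in $\bar\kappa$, then Theorem~\ref{thm:ql} and the second rate of Corollary~\ref{cor:GK} fail for a market with $n=m=2$. The latter fails both with a constant stepsize and with linesearch.
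\end{proposition}

\section{Leontief utilities}\label{sec:leo}

Buyer $i$ has utility $\min_{j:a_{ij}>0}x_{ij}/a_{ij}$, where the matrix $a\ge0$ has nonzero rows $a_i$. The program of \cite{GK} minimizes $-\sum_iB_i\log\ip{a_i}{p}$ over $\cX=\{p\in\RR^m_+:\sum_jp_j=\|B\|_1\}$. This is \eqref{eq:log} with $A=a$. Lemma~\ref{lem:log} therefore applies, with $\zu_i=\|B\|_1\|a_i\|_\infty$ and $\zl_i=B_i\|a_i\|_\infty$, and we obtain Theorem 8 of \cite{GK}.

\begin{theorem}\label{thm:leo}
Let $\mu=\min_iB_i/\zu_i^2$ and $L=\max_iB_i/\zl_i^2$. The problem $\min_{p\in\cX}\tilde h(ap)$ has the same solutions as the Leontief program. On it, PG with stepsize $1/(L\|a\|^2)$ converges linearly with rate $1-\mu/\max\{\mu,LH_\cX(a)^2\|a\|^2\}$.
\end{theorem}

\section{Conclusions}

Linear convergence of PG for the three market programs follows from a check at vertices, one Cauchy--Schwarz inequality and one comparison along a segment. The vertex argument needs a bounded feasible set, which all three programs have. For QL utilities, the rate necessarily depends on how close the valuations are to a tie, and the Hoffman constant of the price map alone cannot express this.

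\appendix

\section{Linear convergence}

\subsection{Proof of Lemma \ref{lem:hof}}\label{app:hof}

Cover $\cX\times\cX$ by the polytopes
\[
P_s=\{(x,x')\in\cX\times\cX:\ s_i\,(Wx-Wx')_i\ge0\text{ for all }i\},\qquad s\in\{-1,1\}^k.
\]
On $P_s$, the function $\|W(x-x')\|_1=\ip{s}{W(x-x')}$ is linear. Hence, for fixed $K$, the conditions
\begin{equation}\label{eq:conv}
y\in\cX,\qquad Wy=Wx',\qquad \|x-y\|\le K\|W(x-x')\|_1
\end{equation}
are preserved under convex combinations of triples $(x,x',y)$ with $(x,x')\in P_s$. So it suffices to solve \eqref{eq:conv} for $y$ when $(x,x')$ is a vertex of some $P_s$. If $Wx=Wx'$, take $y=x$. Otherwise take $y=x'$, which works once $K$ is large enough. There are finitely many vertices, so one $K$ serves for all of them, and $H=\sqrt k\,K$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $x\in\cX$ and $\Delta=f(x)-f^*$. By Lemma~\ref{lem:hof}, there is $y\in\cX$ with $My=Mx^*$ such that $d=x-y$ satisfies $\|d\|\le H\|Md\|$. Since $f(y)=f(x^*)$, the point $y$ is optimal, and so $\ell:=\ip{\nabla f(y)}{d}\ge0$. Put $E=\frac\mu2\|Ad\|^2$. Strong convexity of $h$, used at $Ay$ and at $Ax$, gives
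\begin{equation}\label{eq:two}
\ell+E\ \le\ \Delta\ \le\ \ip{\nabla f(x)}{d}-E .
\end{equation}
In particular $\frac\mu2\|Ax-Ax^*\|^2=E\le\Delta$.

\paragraph{Growth.}
We have $\ip qd=\ell-\ip{\nabla h(Ax^*)}{Ad}$, so the triangle inequality gives $\|Md\|\le\ell+\sqrt{G^2+1}\,\|Ad\|$. By Cauchy--Schwarz and \eqref{eq:two},
\begin{equation}\label{eq:growth}
\|Md\|^2\le\Big(\ell+\frac{2(G^2+1)}{\mu}\Big)(\ell+E)\le\Big(\Delta+\frac{2(G^2+1)}{\mu}\Big)\Delta .
\end{equation}
Thus $\Delta=0$ forces $Mx=Mx^*$, which identifies $\cX^*$.

\paragraph{Descent.}
Now let $x=x^t$. The projection $x^{t+1}$ minimizes the right side of \eqref{eq:SD} over $\cX$. Compare it with the feasible point $x-\theta d$, where $\theta\in[0,1]$, and use \eqref{eq:two}:
\begin{equation}\label{eq:step}
f(x^{t+1})-f^*\le\Delta-\theta\ip{\nabla f(x)}{d}+\frac{\theta^2}{2\gamma}\|d\|^2
\le(1-\theta)\Delta-\theta E+\frac{\theta^2}{2\gamma}\|d\|^2 .
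\end{equation}
Taking $\theta=0$ shows that $f(x^t)$ is nonincreasing, so $\Delta\le C$.

(i) If $q=0$, then $\|d\|^2\le H^2\|Ad\|^2=2H^2E/\mu$. For $\theta=\min\{1,\gamma\mu/H^2\}$, the last term of \eqref{eq:step} is at most $\theta E$. Hence $f(x^{t+1})-f^*\le(1-\theta)\Delta$.

(ii) For any $q$, \eqref{eq:growth} gives $\|d\|^2\le\kappa\Delta$. For $\theta=\min\{1,\gamma/\kappa\}$, the last term of \eqref{eq:step} is at most $\theta\Delta/2$. Hence $f(x^{t+1})-f^*\le(1-\theta/2)\Delta$.

The distance bounds follow from these two estimates of $\|d\|^2$, since $\dist(x,\cX^*)\le\|d\|$ and $E\le\Delta$. \qed

\subsection{Proof of Lemma \ref{lem:ls}}

A rejected stepsize exceeds $1/L_f$. So backtracking stops, and any stepsize it produces exceeds $\beta/L_f$. The first trial of iteration $t$ lies in $[\gamma_{t-1},\Gamma]$, where $\gamma_{-1}=\Gamma$. By induction, $\tilde\gamma\le\gamma_t\le\Gamma\beta^{k_t}$, where $k_t$ is the number of reductions in iteration $t$. That iteration uses $k_t+1$ projections. \qed

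\subsection{Proof of Corollary \ref{cor:GK}}

Under either stepsize rule, all steps are admissible, $\gamma_t\ge\gamma$ and $\gamma\le1/L_f$. The first rate is Theorem~\ref{thm:main}(i). The second follows from Theorem~\ref{thm:main}(ii) and $\kappa\le\bar\kappa$ once we know that $\gamma\le\kappa$. Since $A$ is not constant on $\cX$, Lemma~\ref{lem:hof} with $W=A$ gives $x,y\in\cX$ with $0<\|x-y\|\le H\|A(x-y)\|$. Then
\[
\mu\|A(x-y)\|^2\le\ip{\nabla f(x)-\nabla f(y)}{x-y}\le L_fH^2\|A(x-y)\|^2 ,
\]
so $\gamma\le1/L_f\le H^2/\mu\le\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:prox}}

Let $x=x^t$ satisfy $F(x)\le F(x^0)$, let $y$ minimize $Q_x^\Lambda$, and put $\theta=\min\{1,\gamma\Lambda\}$. By \eqref{eq:SD}, the convexity of $g$ and $\theta/\gamma_t\le\Lambda$,
\[
F(x^{t+1})-F(x)\le Q_x^{1/\gamma_t}\big(x+\theta(y-x)\big)\le\theta\,Q_x^\Lambda(y)\le-\frac{\theta\lambda}{\Lambda}\big(F(x)-F^*\big).
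\]
In particular $F(x^{t+1})\le F(x^0)$. Since $\theta/\Lambda=1/\max\{\Lambda,1/\gamma\}$, induction completes the proof. \qed

\section{Linear and Leontief utilities}

\subsection{Proof of Lemma \ref{lem:ext}}

At a minimizer $x^*$ of the original objective, the two objectives have the same value and gradient. By convexity, $x^*$ also minimizes the extrapolated one. By Theorem~\ref{thm:main}, every minimizer $x$ of the latter has $Mx=Mx^*$, so it minimizes the original objective too. \qed

\subsection{Proof of Lemma \ref{lem:log}}

The objective is lower semicontinuous, and it is finite at the average of the vertices of $\cX$. So a minimizer $x^*$ exists, and $Ax^*>0$. The first-order condition reads
\[
\sum_iB_i\frac{(Ax)_i}{(Ax^*)_i}\le\|B\|_1\qquad\text{for all }x\in\cX.
\]
Every term is nonnegative. Keeping only term $i$ and maximizing over $x$ gives $(Ax^*)_i\ge\zl_i$. The upper bound holds by the definition of $\zu$. \qed

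\section{QL utilities}

\subsection{Proof of Lemma \ref{lem:ql}}

At a minimizer, every price $p_j$ is positive. Otherwise, since $z\log z$ has slope $-\infty$ at $0$, a small move toward a strictly positive feasible point would lower the objective. The partial derivatives are then $\log(p_j/v_{ij})$ in $b_{ij}$ and $0$ in $\delta_i$. The least of them for buyer $i$ is $\log w_i$, where $w_i=\min\{1,\min_{j:v_{ij}>0}p_j/v_{ij}\}$. By optimality, the buyer's positive coordinates attain this least value:
\[
b_{ij}>0\ \Rightarrow\ p_j=w_iv_{ij},\qquad\qquad \delta_i>0\ \Rightarrow\ w_i=1 .
\]
Every item receives a positive bid, so $p_j\le\max_iv_{ij}$. If $w_i<1$, then $B_i=\sum_jb_{ij}\le\sum_{j:b_{ij}>0}p_j\le w_i\|v_i\|_1$. So in all cases $w_i\ge B_i/(\|v_i\|_1+B_i)$, and $p_j\ge w_iv_{ij}$ gives the lower bound. \qed

\subsection{Proof of Proposition \ref{prop:ex}}

For $\varepsilon\in(0,1]$, let $B=(1,1)$, $v_{11}=v_{22}=2e^\varepsilon$ and $v_{12}=v_{21}=2$. For $s\in[0,1]$, let $x(s)$ be the point with $b_{11}=b_{22}=1-s$, $b_{12}=b_{21}=s$ and $\delta=0$. Its prices are $(1,1)$, which lie in $[\zl,\zu]$. In the coordinates (preferred item, other item, unspent budget), each buyer's gradient is $(-\log2-\varepsilon,\,-\log2,\,0)$. Hence $x(0)$ is optimal and $f(x(s))-f^*=2\varepsilon s$.

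Start at $x(1/2)$ and take a step of size $\gamma\le1$. The projection onto each buyer's simplex subtracts $\gamma(\log2+\varepsilon/2)$ from the two bids and keeps $\delta_i=0$. It therefore returns $x(1/2-\gamma\varepsilon/2)$, and
\[
f(x^1)-f^*=(1-\gamma\varepsilon)\big(f(x^0)-f^*\big).
\]
This covers the constant stepsizes, since $L>1$. It also covers linesearch with $\Gamma=1$, which accepts its first trial because $f$ is affine along the step.

The factor $1-\gamma\varepsilon$ tends to $1$ as $\varepsilon\to0$. However, $H_\cX(A)$ and $D_A$ do not depend on $\varepsilon$, while $C=\varepsilon$, $G=\sqrt2$, $\mu=e^{-\varepsilon}/2$ and $L=1+\frac32e^{-\varepsilon}$. So the rates computed with $H=H_\cX(A)$ stay bounded away from $1$, and for small $\varepsilon$ they are violated at $t=1$. \qed

\end{document}
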